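\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{booktabs,framed,xcolor}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\definecolor{shadecolor}{gray}{0.9}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{algocf}{section}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\MMS}{\mathsf{MMS}}
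\newcommand{\PROP}{\mathsf{PROP}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Suf}{\mathsf{Suf}}

\title{Comparison-Based Maximin Share Allocation of Chores:\\ Optimal Ratio and Tight Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximin share (MMS) allocations of $m$ indivisible chores among $n$ agents whose additive costs can be accessed only by comparing two bundles. Lin, Liu, Tao, and Zhou obtained a $(13/11+\varepsilon)$-MMS allocation with a number of comparisons that is logarithmic in $m$ and exponential in $n^2/\varepsilon$. We improve both the ratio and the query bound to the optimum.
Let $\alpha_n\le 13/11$ be the best ratio that can be guaranteed to $n$ agents who reveal their numerical costs. Our first result is that, for every $n\ge3$, comparisons attain exactly $\alpha_n$, using a number of queries polynomial in $n$ and logarithmic in $m$.
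Our main result determines the deterministic query complexity. For every fixed $\alpha\in(1,2)$, every $n\ge2$ for which $\alpha$-MMS allocations always exist, and every $m\ge 2n$, it is $\Theta(n^2+n\log m)$, and a polynomial-time algorithm attains this bound. In particular, this is the complexity of $13/11$-MMS for all $n$, and of $(1+\varepsilon)$-MMS for all large $n$, where the previous bound was $O(n^8+n^2\log m)$.
\end{abstract}

\section{Introduction}\label{sec:intro}
In the fair division of indivisible chores, a set $M$ of $m$ chores must be distributed among a set $N$ of $n$ agents, each of whom has a nonnegative additive cost function. A standard benchmark is the \emph{maximin share} (MMS) of Budish~\cite{Budish}: the cost an agent can secure by dividing the chores into $n$ bundles and taking the worst one. An allocation is $\alpha$-MMS if nobody pays more than $\alpha$ times her benchmark. We write $\alpha_n$ for the smallest $\alpha\ge1$ such that every instance with $n$ agents has an $\alpha$-MMS allocation. Exact MMS allocations can fail to exist~\cite{ARSW,FST}, and the best ratio valid for all $n$, namely $\alpha^*=\sup_n\alpha_n$, lies between $31/30$~\cite{EG} and $13/11$~\cite{HS}.

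These guarantees presuppose that the costs are known as numbers. In the comparison model of Bu et al.~\cite{Bu}, an agent only says which of two bundles she prefers. Lin, Liu, Tao, and Zhou~\cite{LLTZ} brought this model to chores. Their main theorem gives a $(13/11+\varepsilon)$-MMS allocation with $O(\log m)$ comparisons for fixed $n$ and $\varepsilon$. It is proved by compressing the instance, which loses the $\varepsilon$, and then simulating the particular algorithm of Huang and Segal-Halevi~\cite{HS}. Since even a complete ranking of all bundles does not determine which of them cost at most $\alpha$ times the MMS, it is not clear that other cardinal guarantees survive in this model.

\begin{center}\begin{minipage}{0.97\linewidth}\begin{shaded}\noindent\textbf{Question 1.}
\textit{Can the optimal ratio $\alpha_n$ be attained, with no loss, from a number of comparisons logarithmic in $m$?}
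\end{shaded}\end{minipage}\end{center}

The dependence on the number of agents has also been unresolved. The explicit bound in~\cite{LLTZ} is $O(n^4\varepsilon^{-3}\log m+2^{O(n^2/\varepsilon)})$. More recently, Lin, Liu, Tao, Wu, and Zhang~\cite{LLTWZ} proved that $\alpha_n\to1$. For $n$ sufficiently large in terms of $\varepsilon$, they compute a $(1+\varepsilon)$-MMS allocation with $O(n^2\varepsilon^{-1}\log m+n^8\varepsilon^{-6})$ comparisons. The lower bound in~\cite{LLTZ} is $\Omega(\log(m/n))$.

\begin{center}\begin{minipage}{0.97\linewidth}\begin{shaded}\noindent\textbf{Question 2.}
\textit{As a function of both $n$ and $m$, how many comparisons does an $\alpha$-MMS allocation require?}
\end{shaded}\end{minipage}\end{center}

\subsection{Our Contributions and Techniques}
We answer Question~1 for every $n$, and Question~2 for deterministic algorithms and every fixed $\alpha\in(1,2)$. Table~\ref{tab:results} compares the bounds.

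\begin{table}[ht]
\centering\small
\caption{Comparison queries for approximate MMS allocations of chores.}\label{tab:results}
\smallskip
\begin{tabular}{@{}llll@{}}
\toprule
Reference & Ratio & Agents & Comparisons\\
\midrule
\cite{LLTZ} & $13/11+\varepsilon$ & all $n$ & $O(n^4\varepsilon^{-3}\log m+2^{O(n^2/\varepsilon)})$\\
\cite{LLTWZ} & $1+\varepsilon$ & $n\ge n_0(\varepsilon)$ & $O(n^2\varepsilon^{-1}\log m+n^8\varepsilon^{-6})$\\
Corollary~\ref{cor:exact} & $\alpha_n$ (optimal) & all $n\ge3$ & $O(n\log^3 n\log m+n^4\log^{10}n)$\\
Theorem~\ref{thm:main} & any fixed $\alpha\in(1,2)$ & all $n$ with $\alpha_n\le\alpha$ & $\Theta_\alpha(n\log m+n^2)$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{The Optimal Ratio via Lossless Compression and Best Reports}
We isolate a small \emph{core} of individual chores and group the other chores into blocks that are cheap for most agents. The blocks are set aside. Once the core is allocated, they can be inserted by cyclic exchanges with no loss in the ratio.

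On the core, we do not simulate a cardinal algorithm. Any hypothetical cost function, which we call a \emph{report}, has a family of bundles that are acceptable at ratio $\alpha$. For each agent, we find the report whose acceptable family has the cheapest worst member under her true costs. This choice depends only on her ranking of bundles, and it serves her at least as well as the truthful report. The reports form an ordinary cardinal instance, to which any existence theorem applies.

\medskip\noindent
{\bf Result 1} (Corollary~\ref{cor:exact}){\bf.}
{\em For every $n\ge3$, an $\alpha_n$-MMS allocation can be found using $O(n\log^3n\log m+n^4\log^{10}n)$ comparisons.}
\medskip

For example, comparisons achieve $19/18$ for three agents by~\cite{FN}, and $20/17$ for at most seven agents and $13/11$ for any number of agents by~\cite{HS}. We do not prove a new numerical bound on $\alpha_n$. Result~1 shows that every such bound, however it is proved, holds unchanged under comparison access. The case $n=2$ is a true exception: there $\alpha_2=1$, and attaining it takes $\Omega(m)$ comparisons (Appendix~\ref{app:small}).

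\paragraph{Tight Query Complexity via Common Cuts and Simple Reports}
With $O(n^2+n\log m)$ queries, an average agent can perform only constantly many binary searches when $m$ is large. We therefore let the agents share each search. A single cut that makes progress for a constant fraction of them costs $O(n+\log m)$ comparisons in total, and $O(n)$ such cuts produce the core. We then restrict the reports to a menu of constant size, from which an agent's report can be chosen with $O(n)$ comparisons. The restriction loses an arbitrarily small constant in the ratio. Because $\alpha_n\to1$~\cite{LLTWZ}, this loss matters for only finitely many $n$, and for those we use the lossless algorithm.

The matching lower bound uses the convexity of the set of cost functions consistent with the answers. Moving to a vertex of a suitable polytope gives $\Omega(n^2)$, and averaging gives the term $n\log m$.

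\medskip\noindent
{\bf Result 2} (Theorem~\ref{thm:main}){\bf.}
{\em Fix $\alpha\in(1,2)$. For all $n\ge2$ with $\alpha_n\le\alpha$ and all $m\ge2n$, the deterministic comparison-query complexity of finding an $\alpha$-MMS allocation is $\Theta_\alpha(n^2+n\log m)$. The upper bound is attained in polynomial time.}
\medskip

The condition $\alpha_n\le\alpha$ says precisely that the desired allocation always exists. It holds for all $n$ when $\alpha=13/11$, and also when $\alpha=\alpha^*$.

\subsection{Related Work}
\paragraph{Comparison Queries in Fair Division}
The closest works are~\cite{LLTZ} and~\cite{LLTWZ}. From~\cite{LLTZ} we take the plan of cutting a line of chores into singletons and cheap blocks. Our insertion step is a variant of the top-trading envy graph of Bhaskar et al.~\cite{BSV}, which~\cite{LLTZ} applies to blocks of chores in order to obtain proportionality up to one item. For goods, logarithmic query bounds appear in~\cite{Bu,YS}. Envy-freeness up to one item is treated in~\cite{LLTZ2}, and Feige~\cite{Feige} studies the more permissive communication model.

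\paragraph{MMS Allocations for Chores}
The upper bound on $\alpha^*$ went from $2$~\cite{ARSW} through $4/3$~\cite{BK} and $11/9$~\cite{HL} to $13/11$~\cite{HS}. For large $n$, Ezra and Garbuz~\cite{EG} showed that $\alpha_n-1=\Omega(1/\log^2n)$, and Feige and Grinberg~\cite{FG} improved this to $\Omega(1/\log n)$. Judging a report by the worst true value of a bundle it accepts is the idea behind the self-maximizing shares of Babaioff and Feige~\cite{BF}. They use it for incentives, whereas we use it for elicitation.

\paragraph{Search and Rounding Tools}
We use the comparison decision trees of Kane, Lovett, and Moran~\cite{KLM} as a black box; see also~\cite{CA} for optimization with comparison oracles. Cutting at a median of the agents' halving points goes back to Even and Paz~\cite{EP}. Our search for an approximate median combines binary search with backtracking~\cite{FRPU} and cancellation in pairs as in majority voting~\cite{BM}. Rounding to few distinct sizes is standard in scheduling~\cite{HSh}.

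\section{Preliminaries}\label{sec:prelim}
Let $[t]=\{1,\dots,t\}$ and $N=[n]$, and assume $n,m\ge2$. Logarithms are to base $2$ unless indicated. A \emph{cost function} is always nonnegative and additive, and we identify it with its vector of chore costs. Agent $i$ has cost function $c_i$, and $\one_S$ is the indicator vector of a bundle $S$. An \emph{allocation} of $H\subseteq M$ is an ordered partition of $H$ into $n$ possibly empty bundles. For a sequence $B=(b_1,\dots,b_L)$, let $\Pre(B,t)=(b_1,\dots,b_t)$ and $\Suf(B,t)=(b_{t+1},\dots,b_L)$.

\begin{definition}[Comparison Model]
For bundles $S,T\subseteq M$, the query $\Comp_i(S,T)$ reveals whether $c_i(S)\le c_i(T)$. An algorithm has no other access to the costs.
\end{definition}

All algorithms in this paper are deterministic. Two queries determine the sign of $c_i(S)-c_i(T)$. When we rank a list of bundles, ties are broken by a fixed indexing. By \emph{selection}~\cite{BFPRT}, $O(t)$ comparisons find the bundle of any given rank in a list of $t$ bundles, together with the bundles on each side of it.

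\begin{definition}[MMS]
For a cost function $c$ and a set $H$ of chores, let
\[
\MMS(c,H)=\min_{(P_1,\dots,P_n)}\ \max_{j\in[n]}c(P_j),
\]
where the minimum is over allocations of $H$. Put $\mu_i=\MMS(c_i,M)$ and $\PROP_i=c_i(M)/n$. An allocation $\bX$ of $M$ is $\alpha$-MMS if $c_i(X_i)\le\alpha\mu_i$ for all $i\in N$.
\end{definition}

The value $\MMS(c,H)$ is nondecreasing in $H$. It is at least $c(H)/n$ and at least the cost of any one chore in $H$. The following upper bound is the usual list-scheduling argument.

\begin{observation}\label{obs:greedy}
Suppose that some chores of $H$ are placed in $n$ bundles of cost at most $a$, and that every other chore of $H$ costs at most $b$. Then $\MMS(c,H)\le\max\{a,\ c(H)/n+b\}$.
\end{observation}
\begin{proof}
Add the other chores one at a time to a currently cheapest bundle, whose cost is at most $c(H)/n$.
\end{proof}

\begin{definition}[Optimal Ratio]
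Let $\alpha_n$ be the infimum of all $\alpha\ge1$ such that every instance with $n$ agents and any number of chores has an $\alpha$-MMS allocation.
\end{definition}

An instance has finitely many allocations, so it always has an $\alpha_n$-MMS allocation. We use three known results on this quantity.

\begin{theorem}\label{thm:known}
The following hold.
\begin{itemize}
\item[(a)] {\rm\cite{HS}} For every $n$, we have $\alpha_n\le13/11$.
\item[(b)] {\rm\cite[Corollary~1.1]{FG}} For all sufficiently large $n$, we have $\alpha_n\ge1+\Omega(1/\log n)$.
\item[(c)] {\rm\cite[Main Result]{LLTWZ}} For every fixed $\varepsilon\in(0,1)$, there are an integer $n_0(\varepsilon)$ and a polynomial-time algorithm that, given the numerical costs of $n\ge n_0(\varepsilon)$ agents for any number of chores, returns a $(1+\varepsilon)$-MMS allocation.
\end{itemize}
\end{theorem}

\section{Lossless Chore Compression}\label{sec:compression}
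In this section, we reduce an instance to a core of $O(n/\delta^3)$ chores, at no cost to any ratio of at least $1+\delta$ (Theorem~\ref{thm:compression}).

\paragraph{Algorithm Overview}
Arrange the chores on a line in any order, and call a nonempty interval a \emph{block}. We maintain a partition into blocks, together with certified upper bounds on the fraction of each agent's total cost that each block carries. We repeatedly cut the blocks whose bounds are large on average. At the end, the singleton blocks form the core, and every other block is cheap for all but a small fraction of the agents.

\subsection{Finding a Common Cut}
We first show how several hidden numbers can share one binary search.

\begin{lemma}\label{lem:median}
Let $x_1,\dots,x_k\in[L]$ be unknown. With $O(k+\log L)$ tests of the form ``is $x_j\le t$?'', one can find $t\in[L]$ such that $x_j\le t$ for at least $k/8$ indices $j$, and $x_j\ge t$ for at least $k/8$ indices $j$.
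\end{lemma}
\begin{proof}
Consider the tree of intervals with root $[L]$, in which a non-singleton interval has its two halves as children and a singleton has itself as its only child. All intervals at depth $h=\lceil\log L\rceil$ or more are singletons. Let $T$ be the least positive multiple of $k$ with $T\ge2h$, and let $z_1,\dots,z_T$ be the list $x_1,\dots,x_k$ repeated $T/k$ times.

We keep a stack, initially empty, of entries $(v,I)$ with $z_v\in I$. In step $u=1,\dots,T$, let $I$ be the interval of the top entry, or $I=[L]$ if the stack is empty.
\begin{itemize}
\item If $z_u\in I$, push $(u,I')$, where $I'$ is the child of $I$ containing $z_u$.
\item Otherwise, pop the top entry $(v,I)$ and \emph{pair} the steps $u$ and $v$. Label both steps with the endpoint $y$ of $I$ nearest to $z_u$. Then $\min\{z_u,z_v\}\le y\le\max\{z_u,z_v\}$.
\end{itemize}
A step uses at most three tests, so there are $O(k+\log L)$ tests in all. At the end, for each remaining entry $(v,I)$ in which $I$ is a singleton, label step $v$ with the known value $z_v$. The $j$-th entry from the bottom of the stack has an interval of depth $j$. Hence at most $h$ steps are unlabeled, and at least $T/2$ are labeled.

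Return a median $t$ of the labels, counted with multiplicity. At least $T/4$ steps have a label that is at most $t$. These consist of whole pairs, each containing a step $u$ with $z_u\le t$, and of unpaired steps $u$, each with $z_u\le t$. Thus $z_u\le t$ for at least $T/8$ steps. Every index is used in exactly $T/k$ steps, so $x_j\le t$ for at least $k/8$ indices. The other inequality is symmetric.
\end{proof}

The certified bounds are stored as square roots, which makes the counting in Lemma~\ref{lem:partition} work without a logarithmic loss.

\begin{definition}[Valid Weights]
Numbers $w_1(B),\dots,w_n(B)\in(0,1]$ are \emph{valid weights} for a block $B$ if $c_i(B)\le w_i(B)^2\,c_i(M)$ for all $i\in N$. Their average is denoted by $W(B)$.
\end{definition}

\begin{lemma}\label{lem:split}
Let $B$ be a block with $|B|\ge2$ and known valid weights. Using $O(n+\log m)$ comparisons, one can partition $B$ into a singleton and at most two further blocks, and give valid weights to all of them, so that each further block $B'$ has $W(B')\le\frac{63}{64}W(B)$.
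\end{lemma}
\begin{proof}
Write $B=(b_1,\dots,b_L)$. Let $x_i$ be the least $t\in[L]$ with $c_i(\Suf(B,t))\le c_i(\Pre(B,t))$. One comparison tests whether $x_i\le t$. Moreover,
\begin{equation}\label{eq:halves}
x_i\le t\ \Longrightarrow\ c_i(\Suf(B,t))\le\tfrac12c_i(B),
\qquad
x_i\ge t\ \Longrightarrow\ c_i(\Pre(B,t-1))\le\tfrac12c_i(B).
\end{equation}
Form a list with $k_i=\lfloor2w_i(B)/W(B)\rfloor$ copies of each $x_i$. Its length is between $n$ and $2n$. Apply Lemma~\ref{lem:median} to obtain $t$. With $2n$ more comparisons, determine $N^-=\{i:x_i\le t\}$ and $N^+=\{i:x_i\ge t\}$. Each of these two sets satisfies
\[
\sum_{i\in N^\pm}w_i(B)\ \ge\ \frac{W(B)}2\sum_{i\in N^\pm}k_i\ \ge\ \frac{nW(B)}{16}.
\]
Cut $B$ into $\Pre(B,t-1)$, $\{b_t\}$, and $\Suf(B,t)$, discarding empty parts. Each part inherits the weights of $B$. Then multiply by $3/4$ the weights of the agents in $N^+$ on the prefix, and those of the agents in $N^-$ on the suffix. The weights remain valid by~\eqref{eq:halves}, since $(3/4)^2\ge1/2$. On each of these two parts, the average weight falls by at least $W(B)/64$.
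\end{proof}

\subsection{Computing the Blocks}
Cuts alone would create too many blocks, because the weights fall slowly. Algorithm~\ref{alg:partition} therefore tightens the weights in every round, using the fact that an agent's $r$-th most costly block carries at most a $1/r$ fraction of her total cost.

\begin{algorithm}[ht]
\caption{Computation of the Blocks}\label{alg:partition}
\KwIn{Ordered chores $M$ and a parameter $\lambda\in(0,1)$}
$\cB\gets\{M\}$; $w_i(M)\gets1$ for all $i\in N$; $\theta\gets1$\;
\While{$\theta>\lambda$}{
  $\theta\gets\frac{63}{64}\theta$\;
  \For{$i\in N$}{
    Find $j_i(B)=\lfloor\log_4r_i(B)\rfloor$ for all $B\in\cB$, where $r_i(B)$ is the rank of $B$ in $\cB$ by decreasing $c_i$\;
    $w_i(B)\gets\min\{w_i(B),2^{-j_i(B)}\}$ for all $B\in\cB$\;
  }
  $\cB'\gets\{B\in\cB:|B|\ge2\text{ and }W(B)>\theta\}$\;
  Replace each $B\in\cB'$ by its parts from Lemma~\ref{lem:split}\;
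}
\KwOut{The partition $\cB$ and its weights}
\end{algorithm}

\begin{lemma}\label{lem:partition}
Algorithm~\ref{alg:partition} uses $O((n+\log m)/\lambda^2)$ comparisons and returns $O(1/\lambda^2)$ blocks with valid weights. Every returned block $B$ with $|B|\ge2$ satisfies $W(B)\le\lambda$.
\end{lemma}
\begin{proof}
The rank update preserves validity, because $c_i(B)\le c_i(M)/r_i(B)\le4^{-j_i(B)}c_i(M)$. It never increases a weight. By Lemma~\ref{lem:split} and induction, every non-singleton block has $W(B)\le\theta$ at the end of each round. This proves the last claim.

We next bound $p=|\cB'|$ in a round with threshold $\theta$. After the rank update, $w_i(B)\le2/\sqrt{r_i(B)}$. For each agent, the blocks of $\cB'$ have distinct ranks, so
\[
\sum_{B\in\cB'}w_i(B)\le\sum_{r=1}^p\frac2{\sqrt r}\le4\sqrt p .
\]
Averaging over the agents gives $p\theta\le4\sqrt p$, that is, $p\le16/\theta^2$. Each cut adds at most two blocks, and the thresholds decrease geometrically. Hence $|\cB|=O(1/\theta^2)$ throughout the round.

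The values $j_i(B)$ can be found without sorting. For the largest $J$ with $4^J\le|\cB|$, select the $4^J-1$ most costly blocks, then the $4^{J-1}-1$ most costly among those, and so on. This takes $O(|\cB|)$ comparisons per agent. Including the cuts, the round uses $O((n+\log m)/\theta^2)$ comparisons. The last threshold exceeds $63\lambda/64$, and summing the geometric series completes the proof.
\end{proof}

\subsection{Inserting the Remaining Blocks}
Fix $\delta\in(0,1]$ and run Algorithm~\ref{alg:partition} with $\lambda=\sqrt{\delta^3/(72n)}$. The \emph{core} $H$ is the union of the singleton blocks. Call a block $B$ \emph{light} for agent $i$ if $w_i(B)^2\le\delta/(2n)$. The algorithm can check this without a query, and it implies $c_i(B)\le\frac\delta2\PROP_i$. A non-singleton block has $W(B)\le\lambda$, so the number of agents for whom it is not light is at most $n\lambda/\sqrt{\delta/(2n)}=\delta n/6$. Put $g=\lfloor\delta n/6\rfloor$.

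\begin{lemma}\label{lem:insert}
From any allocation $\bY$ of $H$, one can compute with $O(n^2/\delta^4)$ comparisons an allocation $\bX$ of $M$ such that
\begin{equation}\label{eq:extend}
c_i(X_i)\le\max\{c_i(Y_i),\ (1+\delta)\PROP_i\}\qquad\text{for all }i\in N.
\end{equation}
\end{lemma}
\begin{proof}
Start from $\bY$ and insert the non-singleton blocks in batches of $g+1$ (the last batch may be smaller), maintaining~\eqref{eq:extend}. At the start of a batch, all old marks are erased, and each agent uses selection to \emph{mark} the $2g+1\le n$ current bundles that are cheapest for her. If agent $i$ marks $S$, then at least $n-2g$ bundles cost her at least $c_i(S)$. Therefore
\begin{equation}\label{eq:marked}
c_i(S)\le\frac{c_i(M)}{n-2g}\le\frac{\PROP_i}{1-\delta/3}\le\Bigl(1+\frac\delta2\Bigr)\PROP_i .
\end{equation}
A bundle keeps its marks when it changes hands, and loses all of them when a block is added to it.

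Consider the next block $B$ of the batch. At most $g$ bundles have lost their marks so far. Draw an arc from $i$ to $j$, allowing loops, if the bundle held by $j$ carries the mark of $i$. Every out-degree is at least $g+1$. Take a strongly connected component with no outgoing arc. It has at least $g+1$ vertices, and each of them lies on a directed cycle. Thus some cycle contains an agent $i$ for whom $B$ is light.

Give every agent on this cycle the bundle she points to along the cycle, and then add $B$ to the new bundle of $i$. By~\eqref{eq:marked} and lightness, every agent $j$ on the cycle now pays at most $(1+\delta)\PROP_j$. The other agents keep their bundles, so~\eqref{eq:extend} is preserved.

Only the marking uses queries, $O(n^2)$ per batch. There are $O(n/\delta^3)$ blocks and $g+1>\delta n/6$, so there are $O(1/\delta^4)$ batches.
\end{proof}

Lemmas~\ref{lem:partition} and~\ref{lem:insert} give the theorem of this section. For fixed $\delta$, all the steps above take time polynomial in $n$ and $m$.

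\begin{theorem}\label{thm:compression}
For every $\delta\in(0,1]$, one can find a set $H\subseteq M$ of $O(n/\delta^3)$ chores, and afterwards turn any allocation $\bY$ of $H$ into an allocation $\bX$ of $M$ satisfying~\eqref{eq:extend}, using $O(\delta^{-3}n\log m+\delta^{-4}n^2)$ comparisons in total.
\end{theorem}

\section{Query Complexity of Maximin Share}\label{sec:mms}
In this section, we allocate the core. We first do so with no loss (Theorem~\ref{thm:exact}), and then with a small loss and $O(n)$ comparisons per agent (Theorem~\ref{thm:approx}). If $|H|\le n$, giving each agent at most one chore of $H$ costs her at most $\mu_i$, so we assume $|H|>n$.

\subsection{Achieving the Optimal Ratio by Comparison}
\begin{definition}[Report]
A \emph{report} is any cost function $\hat c$ on $H$. Its family of $\alpha$-acceptable bundles is
\[
\cA_\alpha(\hat c)=\{S\subseteq H:\hat c(S)\le\alpha\cdot\MMS(\hat c,H)\}.
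\]
\end{definition}

These families are nonempty, and there are finitely many of them. We want to find one whose most costly member, under an agent's true costs, is as cheap as possible. The following result lets us do so with polynomially many queries.

\begin{lemma}[{\cite[Corollary~1.9 of the arXiv version]{KLM}}]\label{lem:klm}
For every $d\ge2$ and every $V\subseteq\{-1,0,1\}^d$ with $|V|\ge2$, there is a deterministic decision tree of depth $O(d\log d\log|V|)$ that, for an unknown $x\in\mathbb R^d$, determines the sign of $\langle v,x\rangle$ for all $v\in V$. Each of its queries asks for the sign of $\langle v,x\rangle$ or of $\langle v-v',x\rangle$, with $v,v'\in V$.
\end{lemma}

\begin{lemma}\label{lem:minmax}
Let $E$ be a set of $d\ge2$ chores, let $\cF_1,\dots,\cF_p$ be known nonempty families of subsets of $E$, and let $c$ be an agent's cost function. An index $j$ minimizing $\max_{S\in\cF_j}c(S)$ can be found with $O(d^3\log d)$ comparisons, regardless of $p$.
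\end{lemma}
\begin{proof}
Let $\tau=\min_j\max_{S\in\cF_j}c(S)$. We maintain a family $\cU$ that contains a bundle of cost exactly $\tau$, starting with $\cU=2^E$.

View bundles as points of $\{0,1\}^d$. Halfspaces in $\mathbb R^d$ have VC dimension $d+1$. By the theorem of Vapnik and Chervonenkis~\cite{VC}, there is therefore a multiset $\cU'$ of $O(d\log d)$ members of $\cU$ such that, for every halfspace, the fractions of $\cU$ and of $\cU'$ lying in it differ by at most $1/4$. Choosing $\cU'$ needs no query. Select a bundle $T$ of median cost in $\cU'$. At least a quarter of $\cU$ costs at most $c(T)$, and at least a quarter costs at least $c(T)$.

Apply Lemma~\ref{lem:klm} with $x=c$ and $V=\{\one_S-\one_T:S\subseteq E\}$. Each query of the tree asks for the sign of $c(S)-c(S')$ for two bundles $S$ and $S'$. So $O(d^2\log d)$ comparisons reveal the sign of $c(S)-c(T)$ for every $S\subseteq E$. These signs determine the sign of $\max_{S\in\cF_j}c(S)-c(T)$ for every $j$, and hence that of $\tau-c(T)$.

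If $\tau=c(T)$, return any $j$ with $\max_{S\in\cF_j}c(S)=c(T)$. If $\tau<c(T)$, keep in $\cU$ only the bundles cheaper than $T$. If $\tau>c(T)$, keep only those more costly than $T$. The invariant is preserved, and $|\cU|$ falls by at least a quarter. Since $\cU$ never becomes empty, the procedure stops within $O(d)$ rounds.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $\delta\in(0,1]$ and $\alpha=1+\delta\ge\alpha_n$. An $\alpha$-MMS allocation can be found with $O\bigl(\delta^{-3}n\log m+\delta^{-9}n^4\log(n/\delta)\bigr)$ comparisons.
\end{theorem}
\begin{proof}
Compute the core $H$ by Theorem~\ref{thm:compression}. For each agent $i$, apply Lemma~\ref{lem:minmax} with $E=H$ to the list of all families $\cA_\alpha(\hat c)$, and let $\hat c_i$ be a report that defines the chosen family. The restriction of $c_i$ to $H$ is itself a report, so
\begin{equation}\label{eq:best}
\max_{S\in\cA_\alpha(\hat c_i)}c_i(S)\ \le\ \max_{S\in\cA_\alpha(c_i)}c_i(S)\ \le\ \alpha\cdot\MMS(c_i,H)\ \le\ \alpha\mu_i .
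\end{equation}
The reports $\hat c_1,\dots,\hat c_n$ form a fully known instance with $n$ agents. As $\alpha\ge\alpha_n$, we can choose, without further queries, an allocation $\bY$ of $H$ with $Y_i\in\cA_\alpha(\hat c_i)$ for all $i$. By~\eqref{eq:best}, $c_i(Y_i)\le\alpha\mu_i$. Since also $(1+\delta)\PROP_i\le\alpha\mu_i$, the allocation $\bX$ from Theorem~\ref{thm:compression} is $\alpha$-MMS.

Finding the reports takes $O(n|H|^3\log|H|)$ comparisons, where $|H|=O(n/\delta^3)$. Adding the cost of compression gives the stated bound.
\end{proof}

We have $\alpha_n>1$ for every $n\ge3$ (Proposition~\ref{prop:gap}). Together with Theorem~\ref{thm:known}(a) and~(b), this shows that $\delta=\alpha_n-1$ lies in $(0,1]$ and satisfies $1/\delta=O(\log n)$ for all $n\ge3$.

\begin{corollary}\label{cor:exact}
For every $n\ge3$, an $\alpha_n$-MMS allocation can be found with $O(n\log^3n\log m+n^4\log^{10}n)$ comparisons.
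\end{corollary}

\noindent\textit{Remark.}
Theorem~\ref{thm:exact} and Corollary~\ref{cor:exact} bound the depth of a decision tree for the given $n$ and ratio. They make no claim about running time. The same argument bears on the \emph{distortion} studied in~\cite{LLTZ}, which is the worst-case quotient of the MMS ratio obtained from complete bundle rankings by the best ratio in the instance, both ratios being at least $1$ by convention. Choosing the reports with $H=M$ shows that the distortion for $n$ agents is at most $\alpha_n$.

\subsection{Achieving Linearly Many Comparisons per Agent}
In this subsection, fix $\varepsilon\in(0,1]$ and $\beta\in[\alpha_n,2]$. Let $H$ be the core for $\delta=\varepsilon$, and let $d=|H|=O(n/\varepsilon^3)$. We consider one agent, with cost function $c$ and $\mu=\MMS(c,H)$.

\paragraph{Algorithm Overview}
We group the chores into a constant number of classes of nearly equal cost. We allow only reports that are constant on classes and accept only bundles of bounded size. Such reports can be compared on a constant number of representative chores.

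\medskip
The \emph{width} of a set of chores is the difference between its largest and smallest chore costs.

\begin{lemma}\label{lem:classes}
For every integer $h\ge1$, one can use $O(hd)$ comparisons to partition $H$ into fewer than $2^{h+1}$ classes, each of width at most $2^{-h}\mu$.
\end{lemma}
\begin{proof}
Consider a set of $t\ge2$ chores. For the analysis, list them as $a_1,\dots,a_t$ with costs $y_1\le\dots\le y_t$. Let $j\in[t-1]$ be the largest index with $y_j+y_{j+1}\le y_1+y_t$; the index $1$ qualifies. Then $y_j\le(y_1+y_t)/2$, and $y_{j+2}>(y_1+y_t)/2$ if $j+2\le t$. So the set splits into the singleton $\{a_{j+1}\}$ and two possibly empty parts, $\{a_1,\dots,a_j\}$ and $\{a_{j+2},\dots,a_t\}$, each of at most half its width.

To compute this split, first find $a_1$ and $a_t$. Then locate $j$ by binary search, testing an index $p$ by comparing $\{a_p,a_{p+1}\}$ with $\{a_1,a_t\}$. When $j$ is known to lie between $\ell$ and $\ell'$, we hold the unsorted set $\{a_\ell,\dots,a_{\ell'+1}\}$ and obtain the next $a_p$ and $a_{p+1}$ by selection within it. The search range halves each time, so the split takes $O(t)$ comparisons.

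The width of $H$ is at most $\mu$. Apply the split recursively to the two parts, to depth $h$, leaving one-element parts alone. Each level takes $O(d)$ comparisons. We end with at most $2^h$ parts and at most $2^h-1$ separating singletons.
\end{proof}

Define the integers
\[
q=\lceil9/\varepsilon\rceil,\qquad K=\max\{q,\lceil d/n\rceil\},\qquad s=3qK .
\]
Apply Lemma~\ref{lem:classes} with $h=\lceil\log(qs)\rceil$. This gives fewer than $4qs$ classes, each of width at most $\mu/(qs)$.

\begin{definition}[Simple Report]
A report $\hat c$ is \emph{simple} if its chore costs lie in $[s]$ and are constant on each class, and every bundle in $\cA_\beta(\hat c)$ has at most $s$ chores.
\end{definition}

\begin{lemma}\label{lem:simple}
Some simple report $\hat c$ satisfies $c(S)\le(\beta+8/q)\mu$ for all $S\in\cA_\beta(\hat c)$.
\end{lemma}
\begin{proof}
If $\mu=0$, then $c$ vanishes on $H$. The report with all chore costs equal to $1$ accepts only bundles of size at most $\beta\lceil d/n\rceil\le s$, so it has the required properties.

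Let $\mu>0$ and put $u=\mu/(qK)$. Define $c^+(e)$ as the least multiple of $u$ that strictly exceeds all costs in the class of $e$. Classes have width at most $u$, so
\[
\max\{c(e),u\}\le c^+(e)\le c(e)+2u .
\]
Place the chores with $c(e)>\mu/q$ as in a partition of $H$ attaining $\mu$. Each bundle receives at most $q$ of them, so its $c^+$-cost is at most $\mu+2qu\le(1+2/q)\mu$. Every other chore has $c^+(e)\le\mu/q+2u\le2\mu/q$. Moreover, $c^+(H)/n\le\mu+2Ku=(1+2/q)\mu$. Observation~\ref{obs:greedy} gives $\MMS(c^+,H)\le(1+4/q)\mu$.

Since $\beta\le2$ and $q\ge9$, every $S\in\cA_\beta(c^+)$ satisfies
\[
\max\{c(S),\,u|S|\}\le c^+(S)\le(\beta+8/q)\mu\le3\mu .
\]
In particular, $|S|\le3qK=s$. The report $\hat c=c^+/u$ has the same acceptable bundles as $c^+$, and its chore costs are integers between $1$ and $qK+1\le s$.
\end{proof}

\begin{lemma}\label{lem:findsimple}
With $O(\varepsilon^{-4}n+\varepsilon^{-28})$ comparisons, one can find a simple report $\hat c$ such that $c(S)\le(\beta+\varepsilon)\mu$ for all $S\in\cA_\beta(\hat c)$.
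\end{lemma}
\begin{proof}
Form $E$ by taking $s$ chores from each class, or the whole class if it is smaller. Once the classes are known, the simple reports can be listed without queries. Apply Lemma~\ref{lem:minmax} to their families $\cA_\beta(\hat c)\cap2^E$, each of which contains $\emptyset$. Let $\hat c$ be the chosen report. By Lemma~\ref{lem:simple}, every $S'\in\cA_\beta(\hat c)\cap2^E$ has $c(S')\le(\beta+8/q)\mu$.

Take any $S\in\cA_\beta(\hat c)$. As $|S|\le s$, some $S'\subseteq E$ has the same number of chores as $S$ in every class. Then $\hat c(S')=\hat c(S)$, so $S'$ is acceptable too. Matching the chores of $S$ and $S'$ within classes gives
\[
c(S)\le c(S')+s\cdot\frac{\mu}{qs}\le\Bigl(\beta+\frac9q\Bigr)\mu\le(\beta+\varepsilon)\mu .
\]
We have $K=O(\varepsilon^{-3})$, $s=O(\varepsilon^{-4})$, and $2\le|E|\le4qs^2=O(\varepsilon^{-9})$. The classes cost $O(hd)=O(\varepsilon^{-4}n)$ comparisons, and Lemma~\ref{lem:minmax} costs $O(|E|^3\log|E|)=O(\varepsilon^{-28})$.
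\end{proof}

\begin{theorem}\label{thm:approx}
For all $n\ge2$, $\beta\in[\alpha_n,2]$, and $\varepsilon\in(0,1]$, a $(\beta+\varepsilon)$-MMS allocation can be found with
\[
O\bigl(\varepsilon^{-3}n\log m+\varepsilon^{-4}n^2+\varepsilon^{-28}n\bigr)
\]
comparisons. For fixed rational $\beta$ and $\varepsilon$, the algorithm runs in polynomial time, apart from computing one $\beta$-MMS allocation of an explicit instance with $n$ agents, $O(n)$ chores, and bounded integer costs.
\end{theorem}
\begin{proof}
Compute the core with $\delta=\varepsilon$, and find a report for each agent by Lemma~\ref{lem:findsimple}. Let $\bY$ be a $\beta$-MMS allocation of $H$ for these reports. Then $c_i(Y_i)\le(\beta+\varepsilon)\MMS(c_i,H)\le(\beta+\varepsilon)\mu_i$. Theorem~\ref{thm:compression} preserves this guarantee because $\beta\ge1$. The query bound is the sum of the bounds in that theorem and in the $n$ applications of Lemma~\ref{lem:findsimple}.

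For fixed $\varepsilon$, the integer $s$, the number of classes, and $|E|$ are bounded by constants. So there are constantly many class-constant reports with values in $[s]$. The MMS of each is computed by dynamic programming over the at most $(d+1)^s$ vectors that count the chores of each cost. Its $s+1$ cheapest chores then show whether it is simple. Finally, on a ground set of bounded size, Lemma~\ref{lem:minmax} is carried out by one of finitely many finite decision trees.
\end{proof}

Combining the two algorithms removes the loss for every fixed ratio.

\begin{theorem}\label{thm:upper}
Fix $\alpha\in(1,2]$. There is a polynomial-time algorithm that, for every $n\ge2$ with $\alpha_n\le\alpha$, finds an $\alpha$-MMS allocation using $O_\alpha(n^2+n\log m)$ comparisons.
\end{theorem}
\begin{proof}
Fix a rational $\varepsilon>0$ with $1+2\varepsilon\le\alpha$, and take $n_0=n_0(\varepsilon)$ from Theorem~\ref{thm:known}(c).

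If $n\ge n_0$, then $\alpha_n\le1+\varepsilon$. Apply Theorem~\ref{thm:approx} with $\beta=1+\varepsilon$, and solve the explicit instance with the algorithm of Theorem~\ref{thm:known}(c).

If $n<n_0$, apply Theorem~\ref{thm:exact}, which uses $O_\alpha(\log m)$ comparisons. Both $n$ and $|H|$ are now bounded in terms of $\alpha$. Hence the allocation of the core is given by one of finitely many finite decision trees, and these can be built into the algorithm.
\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}
In this section, we show that both terms in Theorem~\ref{thm:upper} are needed. Fix $\alpha\in[1,2)$ and put
\[
\eta=\frac13\Bigl(\frac2\alpha-1\Bigr)\in\Bigl(0,\frac13\Bigr],\qquad b=1+2\eta,\qquad\text{so that}\quad\alpha b<2 .
\]
Let $m\ge2n$. Consider a deterministic algorithm that returns an $\alpha$-MMS allocation on every instance with $n$ agents and $m$ chores, using at most $Q$ comparisons. In each of the next two lemmas, too few queries would leave a consistent cost function under which some agent pays at least $2$ while her MMS is at most $b$.

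\begin{lemma}\label{lem:quadratic}
If $n\ge12/\eta$, then $Q\ge\eta^2n^2/8$.
\end{lemma}
\begin{proof}
Let $t=\lceil\eta n\rceil\le n$, and let $G$ be a set of $n+t$ chores. Run the algorithm with $c_i=\one_G$ for all $i$, and let $\bX$ be its output. Every MMS equals $2$, so each bundle contains at most three chores of $G$. It follows that at least $t/2$ agents receive two or more chores of $G$.

Fix such an agent $i$, and let $(S_1,T_1),\dots,(S_p,T_p)$ be the queries put to her. Consider the vectors $x\in[0,b]^G$, extended by zero outside $G$, that satisfy
\[
x(G)=n+t,\qquad x(X_i)=|X_i\cap G|,\qquad x(S_j)-x(T_j)=|S_j\cap G|-|T_j\cap G|\quad(j\in[p]).
\]
They form a polytope containing $\one_G$. Let $x$ be a vertex of it. There are $p+2$ equations, so at most $p+2$ coordinates of $x$ lie strictly between $0$ and $b$. At most $(n+t)/b$ coordinates equal $b$.

Replace $c_i$ by $x$ and leave the other agents unchanged. All answers stay the same, so the output is again $\bX$, and $x(X_i)\ge2$. If $x$ had at most $n$ nonzero coordinates, then $\MMS(x,M)\le b<2/\alpha$, and $\bX$ would not be $\alpha$-MMS. Therefore
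\[
p>n-\frac{n+t}b-2\ \ge\ \frac{\eta n-1}{b}-2\ \ge\ \frac{\eta n}2-3\ \ge\ \frac{\eta n}4 .
\]
This holds for at least $\eta n/2$ agents in the same run.
\end{proof}

For the second term, we give all agents the same cost function. Each answer is then a weak or strict linear inequality in this function. If several cost functions produce the same sequence of answers, their average therefore produces it too, and receives the same allocation.

\begin{lemma}\label{lem:nlogm}
We have $Q\ge\log(m/n)$. If $n\ge1/\eta$, then also
\[
Q\ \ge\ \frac{\eta n}2\log\frac m{n+1}-(n+1)-\log\frac{2n}\eta .
\]
\end{lemma}
\begin{proof}
There are at most $2^Q$ answer sequences. Suppose that $m>n2^Q$. Then there are two chores $e\ne e'$ such that $\one_{\{e\}}$ and $\one_{\{e'\}}$ produce the same answers, and the output puts $e$ and $e'$ in the same bundle. Under the average of these two functions, that bundle costs $1$ and the MMS is $1/2$. This contradicts $\alpha<2$ and proves the first bound, which appears in~\cite{LLTZ} up to constants.

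For the second bound, put $k=n+1$. For every $k$-set $A\subseteq M$, the output on $\one_A$ gives some agent two or more chores of $A$. Hence there are an agent $i$ and a family $\cF$ of at least $\binom mk/(n2^Q)$ such sets, all producing the same answers and the same output $\bX$, with $|A\cap X_i|\ge2$ for every $A\in\cF$. Let $x$ be the average of $\one_A$ over $A\in\cF$. The output on $x$ is also $\bX$. We have $x(X_i)\ge2$, $x(M)=n+1$, and $x(e)\le1$ for all $e$.

If at most $n$ chores had $x(e)>\eta$, we could place them in separate bundles. Observation~\ref{obs:greedy} would give $\MMS(x,M)\le1+1/n+\eta\le b$, a contradiction. So there is a set $L$ of $k$ chores with $x(e)>\eta$ for all $e\in L$.

The average of $|A\cap L|$ over $\cF$ is $x(L)>\eta k$, and $|A\cap L|\le k$ always. Thus at least an $\eta/2$ fraction of $\cF$ satisfies $|A\cap L|\ge h$, where $h=\lceil\eta k/2\rceil$. On the other hand, a uniformly random $k$-subset of $M$ has this property with probability at most $\binom kh(k/m)^h\le2^k(k/m)^h$. Consequently,
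\[
\frac\eta2\cdot\frac1{n2^Q}\le2^k\Bigl(\frac km\Bigr)^h .
\]
Taking logarithms and using $h\ge\eta n/2$ gives the claim.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Fix $\alpha\in(1,2)$. For all $n\ge2$ with $\alpha_n\le\alpha$ and all $m\ge2n$, the deterministic comparison-query complexity of finding an $\alpha$-MMS allocation is
\[
\Theta_\alpha(n^2+n\log m),
\]
and the upper bound is attained in polynomial time. In particular, this holds for all $n\ge2$ when $\alpha=13/11$ or $\alpha=\alpha^*$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, suppose first that $n\ge12/\eta$. Lemma~\ref{lem:quadratic} gives $n^2=O_\alpha(Q)$, and Lemma~\ref{lem:nlogm} gives
\[
n\log m=n\log\frac m{n+1}+n\log(n+1)=O_\alpha(Q+n^2)=O_\alpha(Q).
\]
If $n<12/\eta$, then $Q\ge\log(m/n)\ge1$ already implies $n^2+n\log m=O_\alpha(Q)$. The last sentence follows because $\alpha_n\le\alpha^*\le13/11$ for all $n$, and $\alpha^*>1$.
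\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}
For additive chores, comparison access supports the same worst-case MMS ratio as cardinal access. For every fixed feasible ratio in $(1,2)$, the deterministic query complexity is $\Theta(n^2+n\log m)$.

Several questions remain. The value of $\alpha^*$ is not determined here, although it is now purely a question about cardinal instances. The constant in Theorem~\ref{thm:upper} depends on the threshold $n_0$ of~\cite{LLTWZ} and may be very large; Theorem~\ref{thm:approx} avoids this dependence at the price of an additive $\varepsilon$. For the ratio $\alpha_n$ itself, which tends to $1$ with $n$, our bounds match in the coefficient of $\log m$ up to a factor of $O(\log^3n)$, but the additive term lies between $n^2$ and $n^4\log^{10}n$. Finally, our lower bounds concern deterministic algorithms, and the randomized complexity is open.

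\section*{Declaration of AI Usage}
This manuscript, including its proofs, was produced by an AI system.

\appendix
\section{The Role of the Number of Agents}\label{app:small}
This appendix explains the condition $n\ge3$ in Corollary~\ref{cor:exact}. The first proposition transfers a known result from goods to chores. Padding and complementing in this way is a known device, used for example in~\cite{LLTWZ}.

\begin{proposition}\label{prop:gap}
For every $n\ge3$, we have $\alpha_n>1$.
\end{proposition}
\begin{proof}
Kurokawa, Procaccia, and Wang~\cite{KPW} give, for every $n\ge3$, nonnegative additive valuations $v_1,\dots,v_n$ on some number $k$ of goods such that no allocation gives every agent $i$ value at least $\nu_i=\max_{(P_1,\dots,P_n)}\min_jv_i(P_j)$. Scale each valuation to have total at most $1$. Add items of value zero until there are $nk$ items, and set $c_i(e)=2-v_i(e)$.

A partition attaining $\nu_i$ can be padded so that all bundles have $k$ items. Hence $\mu_i\le2k-\nu_i$. A bundle with more than $k$ items costs at least $2k+1$. So a $1$-MMS allocation $\bX$ of the chores would have $|X_i|=k$ and $v_i(X_i)\ge\nu_i$ for all $i$, which is impossible. Since $\alpha_n$-MMS allocations always exist, $\alpha_n>1$.
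\end{proof}

For two agents, divide-and-choose gives $\alpha_2=1$. Theorem~\ref{thm:upper} then achieves every fixed ratio above $1$ with $O(\log m)$ comparisons, but the ratio $1$ itself is expensive.

\begin{proposition}\label{prop:two}
For $n=2$ and odd $m\ge3$, a deterministic algorithm that always finds a $1$-MMS allocation makes at least $m-2$ comparisons in the worst case.
\end{proposition}
\begin{proof}
Run the algorithm with $c_1=c_2=\one_M$. Some agent $i$ receives a bundle $X_i$ of at least $(m+1)/2$ chores. Suppose that she is asked at most $m-3$ queries $(S_j,T_j)$. The equations $z(M)=0$, $z(X_i)=0$, and $z(S_j)=z(T_j)$ then have a nonzero solution $z\in\mathbb R^M$. For small $\gamma>0$, replacing $c_i$ by the cost function $x=\one_M+\gamma z$ changes neither the answers nor the cost of $X_i$.

Let $S$ consist of the $(m+1)/2$ chores with the smallest entries of $z$. Since $z$ is nonzero and sums to zero, $z(S)<0$. For small $\gamma$, both $x(S)$ and $x(M\setminus S)$ are therefore below $(m+1)/2$. Thus $\MMS(x,M)<x(X_i)$, a contradiction.
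\end{proof}

\end{document}
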